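\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\calB}{\mathcal B}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calX}{\mathcal X}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Lower-order terms of Weyl sums]{Lower-order terms of Weyl sums without Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotic formula of Brandes, Parsell, Poulias, Shakan and Vaughan for the sum
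$$
  \sum_{1\le n\le P} e(\alpha_k n^k+\alpha_1 n).
$$
The analysis is reduced to one integration by parts and a convexity argument. Both error estimates of their theorem are obtained at once, and the factor $\log P$ in the first of them does not arise.
\end{abstract}
\maketitle

\section{Introduction}

\noindent Most applications of the circle method require an approximation to a Weyl sum near a rational point. Fix an integer $k\ge 2$, and for $P>0$ put
$$
  f(\alpha_1,\alpha_k)=\sum_{1\le n\le P}e(\alpha_1n+\alpha_kn^k).
$$
Suppose that
\begin{equation}\label{1.1}
  \alpha_j=a_j/q+\beta_j\quad (j=1,k),\qquad (q,a_k)=1,\qquad |\beta_1|\le (2q)^{-1},
\end{equation}
where $q\in\mathbb N$ and $a_1,a_k\in\Z$. The approximation is then built from
$$
  S(q;b,a)=\sum_{x=1}^q e\Big(\frac{bx+ax^k}{q}\Big)
  \quad\text{and}\quad
  I(\gamma,\beta)=\int_0^P e(\gamma x+\beta x^k)\dd x.
$$

When the linear term is absent, a theorem of Vaughan \cite[Theorem~4.1]{V} shows that
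$$
  f(0,\alpha_k)-q^{-1}S(q;0,a_k)I(0,\beta_k)\ll q^{1/2+\eps}(1+|\beta_k|P^k)^{1/2}.
$$
Br\"udern and Robert \cite[Theorem~3]{BR} allowed a linear term, at the price of raising the exponent of $q$ to $1-1/k+\eps$. Brandes, Parsell, Poulias, Shakan and Vaughan \cite[Theorem~1.1]{BPPSV} discovered that this loss is caused by a few secondary main terms, and that the exponent $1/2+\eps$ returns once these are included. Their main terms are indexed by the set
$$
  \calB=\{b\in\Z : |b-a_1|\le \tfrac12 (b,q)\}.
$$
The purpose of this note is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{T1.1}
Let $k\ge2$, and suppose that \eqref{1.1} holds. Then
\begin{equation}\label{1.2}
  f(\alpha_1,\alpha_k)=q^{-1}\sum_{b\in\calB}S(q;b,a_k)I(\alpha_1-b/q,\beta_k)+R,
\end{equation}
where
$$
  R\ll q^{1/2+\eps}(1+|\beta_k|P^k)^{1/2}.
$$
Under the additional hypothesis
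\begin{equation}\label{1.3}
  |\beta_k|\le (4kqP^{k-1})^{-1},
\end{equation}
one has $R\ll q^{1/2+\eps}$. Both estimates remain valid if any of the integers $b$ with $|b-a_1|=\frac12(b,q)$ are removed from $\calB$.
\end{theorem}

In \cite{BPPSV} the sum is taken over the numbers $b=dm$, where $d\mid q$, the integer $m$ is nearest to $a_1/d$, and $(m,q/d)=1$. These conditions say exactly that $d=(b,q)$ and $|b-a_1|\le d/2$. The main terms are therefore the same, and the last sentence of the theorem covers every way of breaking ties in the choice of $m$. The first estimate for $R$ is proved in \cite{BPPSV} with an extra factor $\log P$, and it is remarked there, without proof, that this factor can be removed.

The proof in \cite{BPPSV} develops those of \cite{V} and \cite{BR}. It splits the sum into dyadic pieces, expands each piece in additive characters modulo $q$, and converts every resulting sum into a series of integrals by the truncated Poisson formula. A mean value estimate for $S(q;b,a)$ controls the truncation errors. The integrals are bounded by the first and second derivative tests, with different arguments for two ranges of $\beta_k$, and the proof is run a second time under \eqref{1.3}. Related approximations in later work also rest on Poisson summation, either truncated \cite{BS,BoR} or smoothed \cite{CMYZ}.

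We keep the arithmetic outline of \cite{BPPSV}, namely the expansion modulo $q$, Hua's bound for $S(q;b,a)$, and the grouping of terms according to $(b,q)$. All the other steps are replaced by Lemma~\ref{L2.3}, which estimates $f$ and $f-I$ directly over the whole range of summation. Only the sums that supply main terms are then exchanged for integrals. There are $O(q^\eps)$ of them, so no mean value estimate is needed, and there is no series to truncate. The lemma itself rests on the convexity of the derivative of the phase, which takes the place of the dyadic dissection.

The theorem is proved in Sections \ref{S2} and \ref{S3}. Hua's bound is a textbook result, but we include its deduction from Weil's estimate in Section~\ref{S4}, so that Weil's estimate is the only non-elementary result that we assume.

\textbf{Notation.} We write $e(x)=e^{2\pi ix}$, and $\{x\}$ for the fractional part of $x$. The length of an interval $\calG$ is $|\calG|$. Statements containing $\eps$ hold for each $\eps>0$, and implied constants depend at most on $k$ and $\eps$. Results in \cite{BPPSV} are numbered as in the preprint of January 2020.

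\section{Preliminary Lemmata}\label{S2}

\noindent Our arithmetic input is the bound of Hua \cite{Hua}.

\begin{lemma}\label{L2.1}
If $(a,q)=1$, then $S(q;b,a)\ll q^{1/2+\eps}(b,q)$.
\end{lemma}
\begin{proof}
See \cite[Lemma~4.1]{V}, or Section~\ref{S4} below.
\end{proof}

We treat $f$ and $f-I$ together by writing them as $f-\kappa I$ with $\kappa\in\{0,1\}$. Put
$$
  \calZ_0=\Z,\qquad \calZ_1=\Z\setminus\{0\},\qquad D_\kappa(t)=\operatorname{dist}(t,\calZ_\kappa),
$$
so that $D_0(t)\le D_1(t)\le 1$. For $\kappa=0$ the next lemma is the Kusmin--Landau inequality \cite[Theorem~2.1]{GK}, and for $\kappa=1$ it is a form of van der Corput's comparison of a sum with an integral \cite[Lemma~4.8]{T}. The proof is a continuous version of the telescoping argument of Kusmin and Landau, for which see \cite{A}.

\begin{lemma}\label{L2.2}
Let $\kappa\in\{0,1\}$ and $\delta>0$. Suppose that the real function $\phi\in C^2[y,z]$ satisfies $\phi''\ge0$ and $D_\kappa(\phi')\ge\delta$ on $[y,z]$. Then
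\begin{equation}\label{2.1}
  \sum_{y<n\le z}e(\phi(n))-\kappa\int_y^z e(\phi(x))\dd x\ll\delta^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
For $t\notin\calZ_\kappa$ and $0\le u\le 1$, define
$$
  K(t,u)=\frac{e(-tu)}{1-e(-t)}-\frac{\kappa}{2\pi it}.
$$
When $\kappa=1$ the poles at $t=0$ cancel, and $K$ extends to a smooth function on $[-\frac12,\frac12]\times[0,1]$. This observation and the inequality $|1-e(-t)|\ge4D_0(t)$ show that, for either value of $\kappa$,
$$
  K(t,u)\ll D_\kappa(t)^{-1}\qquad\text{and}\qquad \partial_tK(t,u)\ll D_\kappa(t)^{-2}.
$$
We also have the identities
$$
  K(t,0)-K(t,1)=1\qquad\text{and}\qquad \partial_uK+2\pi itK=-\kappa.
$$
Hence the right-continuous function $W(x)=e(\phi(x))K(\phi'(x),\{x\})$ jumps by $e(\phi(n))$ at each integer $n$, and between integers it satisfies
$$
  W'(x)=-\kappa e(\phi(x))+e(\phi(x))\phi''(x)\,\partial_tK(\phi'(x),\{x\}).
$$
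The left hand side of \eqref{2.1} is therefore equal to
$$
  W(z)-W(y)-\int_y^z e(\phi(x))\phi''(x)\,\partial_tK(\phi'(x),\{x\})\dd x
  \ll\frac1\delta+\int_{\phi'(y)}^{\phi'(z)}\frac{\mathrm{d}t}{D_\kappa(t)^2}.
$$
The last range of integration lies between two consecutive points of $\calZ_\kappa$, at distance at least $\delta$ from both, so the integral is at most $2/\delta$.
\end{proof}

We now cut out the points at which $\phi'$ is close to $\calZ_\kappa$, as in the usual proof of the second derivative test \cite[Theorem~2.2]{GK}. That proof measures the discarded set by means of a lower bound for $\phi''$, which is not available near the origin when $k\ge3$. Instead, we compare each discarded interval with the interval preceding it.

\begin{lemma}\label{L2.3}
Let $\kappa\in\{0,1\}$ and $\gamma,\beta\in\R$. Put $V=k|\beta|P^{k-1}$, and suppose that $0<\rho\le D_\kappa(\gamma)$. Then
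$$
  f(\gamma,\beta)-\kappa I(\gamma,\beta)\ll
  \begin{cases}
    \rho^{-1} & \text{if } V\le\rho/2,\\
    \rho^{-1}(PV)^{1/2} & \text{if } V>\rho/2.
  \end{cases}
$$
\end{lemma}
\begin{proof}
By complex conjugation we may assume that $\beta\ge0$. Let $\phi(x)=\gamma x+\beta x^k$. On $[0,P]$ the function $\phi''$ is non-negative and non-decreasing, and $\phi'$ runs from $\gamma$ to $\gamma+V$. The first bound is thus Lemma~\ref{L2.2} with $\delta=\rho/2$.

Suppose that $V>\rho/2$, and put $\delta=(V/P)^{1/2}$. The bound to be proved is $O(\delta P/\rho)$, which is trivial unless $\delta\le\rho/4$, as we now assume. Divide $[0,P]$ into consecutive intervals
$$
  \calG_1,\calH_1,\ldots,\calG_N,\calH_N,\calG_{N+1},
$$
the last possibly empty, where the $\calH_j$ are the components of the set on which $D_\kappa(\phi')<\delta$. For $j\le N$, the function $\phi'$ increases by at most $2\delta$ across $\calH_j$, and by at least $\min\{\rho-\delta,1-2\delta\}\ge\rho/2$ across $\calG_j$. In particular $N\le 2V/\rho$, whence $N+1\le4V/\rho$. Moreover, if $x_j$ is the common endpoint of $\calG_j$ and $\calH_j$, the monotonicity of $\phi''$ gives
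$$
  \phi''(x_j)|\calG_j|\ge\rho/2\qquad\text{and}\qquad \phi''(x_j)|\calH_j|\le2\delta.
$$
Thus $|\calH_j|\le4\delta|\calG_j|/\rho$, and the $\calH_j$ have total length at most $4\delta P/\rho$. Applying Lemma~\ref{L2.2} on each $\calG_j$ and the trivial bound on each $\calH_j$, we obtain
$$
  f(\gamma,\beta)-\kappa I(\gamma,\beta)
  \ll\frac{N+1}{\delta}+\sum_{j=1}^N(|\calH_j|+1)
  \ll\frac{V}{\rho\delta}+\frac{\delta P}{\rho}.
$$
Both terms on the right are equal to $\rho^{-1}(PV)^{1/2}$.
\end{proof}

\section{Proof of Theorem~\ref{T1.1}}\label{S3}

\noindent Let $\Lambda=1$ if \eqref{1.3} holds, and $\Lambda=(1+|\beta_k|P^k)^{1/2}$ otherwise. We have to show that $R\ll q^{1/2+\eps}\Lambda$. For integers $b$ with $|b-a_1|\le q/2$, write
$$
  \gamma_b=\alpha_1-b/q,\qquad S_b=S(q;b,a_k),\qquad f_b=f(\gamma_b,\beta_k),\qquad I_b=I(\gamma_b,\beta_k).
$$
By orthogonality we have $e(a_kn^k/q)=q^{-1}\sum_{b \bmod q}S_b\,e(-bn/q)$. On multiplying by $e(\alpha_1n+\beta_kn^k)$ and summing over $n$, we find that
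\begin{equation}\label{3.1}
  f(\alpha_1,\alpha_k)=q^{-1}\sum_{-q/2<b-a_1\le q/2}S_bf_b.
\end{equation}

Since $\gamma_b=\beta_1-(b-a_1)/q$, we have $|\gamma_b|\le3/4$ when $q\ge2$, and $|\gamma_b|\le1/2$ when $q=1$. Hence $D_1(\gamma_b)\ge\max\{1/4,1/(2q)\}$. For $b\ne a_1$ we also have
$$
  D_1(\gamma_b)\ge D_0(\gamma_b)\ge\frac{|b-a_1|}{q}-\frac1{2q}\ge\frac{|b-a_1|}{2q}.
$$
We apply Lemma~\ref{L2.3} with these lower bounds as $\rho$. Each is at least $1/(2q)$, so the hypothesis \eqref{1.3}, which reads $V\le1/(4q)$, places us in the first case of that lemma. Whether or not \eqref{1.3} holds, it follows that
\begin{equation}\label{3.2}
  f_b-I_b\ll\Lambda,\qquad\text{and}\qquad |f_b|+|I_b|\ll\frac{q\Lambda}{|b-a_1|}\quad\text{when } b\ne a_1.
\end{equation}

Now subtract the main term in \eqref{1.2} from \eqref{3.1}. The integers $b$ with $|b-a_1|<\frac12(b,q)$ occur in both sums, and every $b$ occurring in either sum has $|b-a_1|\le q/2$. Thus, however ties are treated,
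$$
  |R|\le\sum_{|b-a_1|<(b,q)/2}\frac{|S_b|}{q}\,|f_b-I_b|
  +\sum_{(b,q)/2\le|b-a_1|\le q/2}\frac{|S_b|}{q}\,(|f_b|+|I_b|).
$$
We group the terms according to $d=(b,q)$. The first sum has at most one term for each $d$, and there we use $|S_b|\le q$. In the second sum we use Lemma~\ref{L2.1}. By \eqref{3.2}, this yields
$$
  R\ll\Lambda\sum_{d\mid q}\Bigg(1+q^{1/2+\eps}
  \sum_{\substack{b\equiv0 \;(\mathrm{mod}\;d)\\ d/2\le|b-a_1|\le q/2}}\frac{d}{|b-a_1|}\Bigg).
$$
On either side of $a_1$, the numbers $|b-a_1|/d$ in the inner sum lie in $[1/2,q/2]$ and are spaced $1$ apart. That sum is therefore $O(\log 2q)$. Since $q$ has $O(q^\eps)$ divisors, we conclude that $R\ll q^{1/2+\eps}\Lambda$, and all the assertions of the theorem follow. \qed

\section{The complete exponential sum}\label{S4}

\noindent For completeness we give a version of the standard proof of Lemma~\ref{L2.1}, for which we claim no novelty. We use Weil's estimate \cite[Corollary~II.2F]{S} in the form
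\begin{equation}\label{4.1}
  |S(p;b,a)|\le(k-1)p^{1/2}\qquad(p>k\text{ prime},\ p\nmid a).
\end{equation}
When $(q_1,q_2)=1$, the substitution $x=q_2x_1+q_1x_2$ gives
$$
  S(q_1q_2;b,a)=S(q_1;b,aq_2^{k-1})S(q_2;b,aq_1^{k-1}).
$$
As $\prod_{p\mid q}C\ll q^\eps$ for any fixed $C$, it suffices to prove that $S(p^t;b,a)\ll p^{t/2}(b,p^t)$ when $p\nmid a$. For $t=1$ this follows from \eqref{4.1} if $p>k$, and is trivial otherwise.

Let $t\ge2$, and put $s=\lfloor t/2\rfloor$ and $F(x)=ax^k+bx$. Replacing $x$ by $x+p^{t-s}z$ multiplies $e(F(x)/p^t)$ by $e(F'(x)z/p^s)$. On averaging over $z$, we may therefore restrict the sum to those $x$ lying in
$$
  \calX=\{x\in\Z: kax^{k-1}\equiv-b \pmod{p^s}\},
$$
and we may suppose this set to be non-empty. Write $p^\theta=(b,p^s)$, and let $p^\nu$ be the largest power of $p$ dividing every element of $\calX$, so that $\nu\le s$.

The set $\calX$ meets at most $2k$ residue classes modulo $p^{s-\theta+\nu}$. This is clear if $\theta=s$. If $\theta<s$, then $p^\theta$ exactly divides $kx^{k-1}$ for every $x\in\calX$. Hence $x=p^\nu w$ with $p\nmid w$, and the congruence determines $w^{k-1}$ modulo $p^{s-\theta}$. The group of units to this modulus has a cyclic subgroup of index at most $2$, so there are at most $2(k-1)$ classes for $w$, as required. Consequently
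$$
  |S(p^t;b,a)|\le 2k\,p^{t-s+\theta-\nu}.
$$

This bound is sufficient unless $t=2s+1$, $\nu=0$ and $p>k$. In that case $p\nmid b$, and $\calX$ is a union of at most $2k$ reduced classes $y$ modulo $p^s$. For each of them we have
$$
  F(y+p^sz)\equiv F(y)+p^{2s}\bigg(\frac{F'(y)}{p^s}z+\binom k2ay^{k-2}z^2\bigg)\pmod{p^t}.
$$
The prime $p$ is odd and does not divide $\binom k2ay^{k-2}$. The sum over $z$ modulo $p^{s+1}$ thus consists of $p^s$ copies of a quadratic Gauss sum of absolute value $p^{1/2}$. Hence $|S(p^t;b,a)|\le2kp^{t/2}$, and Lemma~\ref{L2.1} follows. \qed

\section{Concluding Remarks}

\noindent We have not assumed that $P$ is large or an integer, and the set $\calB$ does not depend on $P$. Subtracting the case $P=Q$ of Theorem~\ref{T1.1} from the case $P=2Q$ therefore gives the formula for sums over $Q<n\le2Q$ in \cite[(3.1)]{BPPSV}, which is the version used in the applications made there.

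The shape of the term $\beta_kx^k$ entered only through the first paragraph of the proof of Lemma~\ref{L2.3}. It may be replaced, in both the sum and the integrals, by any real $\psi\in C^2[0,P]$ for which $\psi'(0)=0$ and $\psi''$ is non-negative and non-decreasing. The same proof, with $V=\psi'(P)$, then gives $R\ll q^{1/2+\eps}(1+PV)^{1/2}$ in general, and $R\ll q^{1/2+\eps}$ when $V\le1/(4q)$.

Finally, an input of the strength of \eqref{4.1} cannot be avoided. Let $q=p$ be prime, suppose that $p\nmid b$, and take $a_1=b+1$ and $\beta_1=\beta_k=0$. Write $R(P)$ for the remainder in \eqref{1.2}. Each element of $\calB$ is either $a_1$ or a multiple of $p$, so none is congruent to $b$. Orthogonality then shows that, for every positive integer $M$,
$$
  S(p;b,a_k)=\sum_{M<n\le M+p}\big(R(n)-R(n-1)\big)e(-n/p).
$$
By partial summation, Theorem~\ref{T1.1} therefore implies that $S(p;b,a_k)\ll p^{1/2+\eps}$.

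\end{document}
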